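\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bZ}{\mathbf{Z}}
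\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Congruences among $v$-adic Carlitz multiple polylogarithms]{Congruences among $v$-adic Carlitz multiple polylogarithms and a square root bound for $v$-adic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a finite place of $k=\FF_q(\theta)$. By theorems of Chen and Tsui, every $\overline{k}$-linear relation among $v$-adic Carlitz multiple polylogarithms at algebraic points is a combination of $k$-linear relations of pure weight. We draw the same conclusion from a congruence. For coefficients of height $h$, a place of degree $d$, and values of total depth $n$, it suffices that the linear form vanish to order $(q^n+\epsilon)h/d+O(\sqrt{h+d})$. The implied constant is independent of the place, and the coefficient $q^n$ is best possible. A similar result holds for polynomial congruences. In particular, the nonzero values of a fixed polynomial in $v$-adic multiple zeta values have valuation $O(\sqrt{\deg v})$.
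\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Baker's theory shows that certain linear forms in logarithms do not vanish, and it also measures how far from zero they are. At a prime $\ell$, the measure is an upper bound for an $\ell$-adic valuation. The available bounds, such as those of K.~Yu \cite{Yu07}, are exponential in $\log\ell$. This article concerns the corresponding question for multiple polylogarithms over function fields, where the degree of a place plays the role of $\log \ell$.

Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$ and $k:=\FF_q(\theta)$. Set $L_i:=\prod_{j=1}^i(\theta-\theta^{q^j})$ for $i\geq0$. An index $\fs=(s_1,\dots,s_r)\in\mathbb{Z}_{>0}^r$ has depth $r$ and weight $s_1+\cdots+s_r$. Chang \cite{Cha14} attached to it the \emph{Carlitz multiple polylogarithm} (CMPL)
\[
\Li_\fs(z_1,\dots,z_r):=\sum_{i_1>\cdots>i_r\geq0}\frac{z_1^{q^{i_1}}\cdots z_r^{q^{i_r}}}{L_{i_1}^{s_1}\cdots L_{i_r}^{s_r}}.
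\]
Summing over $i_1\geq\cdots\geq i_r\geq0$ instead gives the star version $\Li^\star_\fs$.

Let $v$ be a finite place of $k$, and embed $\overline{k}$ into the completed algebraic closure $\mathbb{C}_v$ of $k_v$. Both series converge at $\bu=(u_1,\dots,u_r)$ when
\begin{equation}\label{E:conv}
|u_1|_v<1,\qquad |u_2|_v,\dots,|u_r|_v\leq1,
\end{equation}
and their sums are written $\Li_\fs(\bu)_v$ and $\Li^\star_\fs(\bu)_v$. Chang and Mishiba \cite{CM19} extended $\Li_\fs^\star(\bu)_v$ to the algebraic points of the closed unit polydisc. With this extension they defined the $v$-adic multiple zeta values (MZVs) $\zeta_A(\fs)_v$ in \cite{CM21}.

The following counterpart of an $\infty$-adic theorem of Chang \cite{Cha14} was proved by Chen when $\deg v=1$, and by Tsui in general. According to \cite[Rem.~1.5]{Tsu26}, Adam and Estienne obtained the general case independently, by Mahler's method.

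\begin{theorem}[{\cite[Thm.~1.2.2]{Che23b}, \cite[Thm.~1.2]{Tsu26}}]\label{T:ChenTsui}
The $\overline{k}$-algebra generated by the values $\Li_\fs(\bu)_v$ at algebraic points satisfying \eqref{E:conv} is graded by weight. All $\overline{k}$-linear relations among these values are generated by $k$-linear ones.
\end{theorem}

Matsuzuki \cite{Mat26} has since compared the transcendence degrees of $v$-adic and $\infty$-adic CMPLs when $\deg v=1$. These results concern exact relations, and they do not say how divisible by $v$ a nonzero linear form can be.

On the quantitative side, Bosser \cite{Bos99} proved lower bounds for linear forms in logarithms of Drinfeld modules at the infinite place. Ghioca and Tucker \cite{GT07} formulated a conjectural version at finite places. In characteristic zero, Adamczewski and Faverjon \cite{AF26} proved a Liouville-type inequality for values of Mahler functions. The valuation of $\zeta_A(\fs)_v$ was bounded from below in \cite{Che23a}. Already for $\zeta_A(1)_v$, its size is tied to Wieferich primes for the Carlitz module; see \cite{CGL24}. Our aim is to prove Theorem~\ref{T:ChenTsui} for congruences, with a modulus that is controlled as the coefficients, the points and the place all vary.

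\subsection{The main result}
Let $K\subset\overline{k}$ be a finite extension of $k$. For a place $\fp$ of $K$, let $\ord_\fp$ be its normalized valuation and $\deg\fp$ the degree of its residue field over $\FF_q$. The valuation of a vector or polynomial $P$ is the minimum over its coefficients. If $P\neq 0$, its height is
\[
h(P):=-\sum_\fp\deg\fp\cdot\ord_\fp P.
\]
Let $\fv$ be the place of $K$ induced by $\overline{k}\hookrightarrow\mathbb{C}_v$. Every place of $K$ not above $\infty$ arises in this way.

By a \emph{polylogarithmic value over $K$} we mean either $\Li_\fs(\bu)_v$ with $\bu\in K^r$ satisfying \eqref{E:conv}, or $\Li^\star_\fs(\bu)_v$ with $\bu\in K^r$ in the closed unit polydisc. Let $\xi_1,\dots,\xi_m$ be such values, of weights at most $W$. Write $n$ for the sum of their depths, and put
\[
d:=\deg\fv,\qquad H:=2+\sum_u h(1,u),
\]
where $u$ runs through the $n$ coordinates of the points involved.

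\begin{theorem}\label{T:linear}
Let $\epsilon>0$. There is an effectively computable constant $c$, depending only on $q,K,n,W,\epsilon$, with the following property. Suppose that $\beta=(\beta_0,\dots,\beta_m)\in K^{m+1}$ has $\ord_\fv\beta=0$, and that $\Lambda:=\beta_0+\beta_1\xi_1+\cdots+\beta_m\xi_m$ satisfies
\[
\ord_\fv\Lambda>\frac{(q^n+\epsilon)h(\beta)+cH\log H}{d}+c\left(H+\sqrt{h(\beta)+d}\right).
\]
Then $\beta_0=0$, and for each $w$ the coefficients of the $\xi_i$ of weight $w$ form a $K$-linear combination of $k$-linear relations among those $\xi_i$. In particular, $\Lambda=0$.
\end{theorem}

Theorem~\ref{T:ChenTsui} is the case $\ord_\fv\Lambda=\infty$, and our proof does not use it. The coefficient $q^n$ cannot be lowered, for any $q$, $n$ or $v$ (Proposition~\ref{P:sharp}). The method applies to polynomials as well.

\begin{theorem}\label{T:poly}
Let $D\geq1$ and $\epsilon>0$. There is an effectively computable constant $c$, depending only on $q,K,n,W,D,\epsilon$, such that for every $P\in K[X_1,\dots,X_m]$ of degree at most $D$ with $\ord_\fv P=0$, either $P(\xi_1,\dots,\xi_m)=0$ or
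\begin{equation}\label{E:bound}
\ord_\fv P(\xi_1,\dots,\xi_m)\leq\frac{\big((qD)^n+\epsilon\big)h(P)+cH\log H}{d}+c\left(H+\sqrt{h(P)+d}\right).
\end{equation}
\end{theorem}

The points that define $\zeta_A(\fs)_v$ do not depend on $v$. We therefore obtain a congruence version of the function field Furusho--Yamashita conjecture, whose exact version was proved in \cite{Che23b,Tsu26}.

\begin{theorem}\label{T:MZV}
Fix $K$, $D\geq 1$ and indices $\fs_1,\dots,\fs_m$. There is an effectively computable constant $c$, independent of $\fv$, with the following property. If $P\in K[X_1,\dots,X_m]$ has degree at most $D$, $\ord_\fv P=0$ and
\[
\ord_\fv P\big(\zeta_A(\fs_1)_v,\dots,\zeta_A(\fs_m)_v\big)>c\left(\frac{h(P)}{d}+\sqrt{h(P)+d}\right),
\]
then $P$ vanishes at this point. If moreover $D=1$, then $P$ is a $K$-linear combination of $k$-linear relations among MZVs of equal weight.
\end{theorem}

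\begin{corollary}\label{C:sqrt}
For every index $\fs$ there is a constant $c$ such that, at every finite place $v$,
\[
\zeta_A(\fs)_v=0\quad\text{or}\quad\ord_v\zeta_A(\fs)_v\leq c\sqrt{\deg v}.
\]
The same holds for any fixed polynomial in $v$-adic MZVs with algebraic coefficients.
\end{corollary}

For $\fs=(s)$ with $q-1\nmid s$, the first alternative never occurs, by a theorem of J.~Yu \cite{Yu91}.

\begin{remark}
We prove optimality only for the leading term in Theorem~\ref{T:linear}. One may expect that $\sqrt{\deg v}$ in Corollary~\ref{C:sqrt} can be replaced by a constant, and that the factor $\log H$ is unnecessary. We have not been able to prove either statement.
\end{remark}

\subsection{Strategy and Organization}
In Section~2 we attach a Frobenius difference equation to our values and state a quantitative lifting criterion. It is modelled on the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04} and on Chen's $v$-adic variant \cite{Che23b}. Section~3 deduces the results above. The weights are separated by Chang's method of specializing at $t=\theta^{q^N}$ \cite{Cha14}.

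The criterion is proved in the appendix. We write a multiple of the given linear form as $E(\theta)$, where $E(t)$ has degree somewhat less than a power $Q$ of $q$, and its coefficients are $Q$-th powers. A congruence at $t=\theta$ then becomes a congruence between functions of $t$, to which we apply a Liouville inequality.

Modulo $\fv$, the solution of the difference equation has degree $O(d)$ in $t$. The direct argument therefore needs $Q\gg d$. To reach $Q\asymp\sqrt d$, we use about $\sqrt d$ Galois conjugates of the congruence at once, and then apply the Frobenius of the residue field to the exact relations that result (Lemma~\ref{L:key}). The count of zeros of a determinant in this step is in the spirit of the Wronskian method of St\"ohr and Voloch \cite{SV86}.

\section{Preliminaries}

\subsection{Notation and the setup}
We keep $K$, $\fv$ and $d$ as above and abbreviate $\ord:=\ord_\fv$.
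\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$\delta$] := $[K:k]$.
\item[$\fP$] := the polar divisor of $\theta$ in $K$, which has degree $\delta$.
\item[$\FF_\fv$] := the residue field of $\fv$, viewed inside the completion $K_\fv$.
\item[$\cO_\fv$] := $\FF_\fv[[x]]$, the valuation ring of $K_\fv$, with uniformizer $x$.
\item[$\cR$] := the field $\FF_\fv(t)((x))$.
\item[$\LL_i$] := $\prod_{j=1}^i(t-\theta^{q^j})$, so that $\LL_i(\theta)=L_i$.
\end{itemize}

The field $\cR$ contains $K_\fv[t]$, and its $x$-adic valuation extends $\ord$. A bar denotes reduction modulo $x$. The twist $f\mapsto f^{(1)}$ is the continuous endomorphism of $\cR$ that fixes $t$ and raises elements of $K_\fv$ to the $q$-th power. Its $N$-th iterate is written $f^{(N)}$, and it acts entrywise on matrices.

For a divisor $\fD=\sum\fD_\fp\fp$ of $K$ we put $\deg\fD:=\sum\fD_\fp\deg\fp$. A polynomial or matrix with coefficients in $K$ is \emph{bounded by $\fD$} if its valuation at every $\fp$ is at least $-\fD_\fp$. The least divisor that bounds a nonzero $P$ has degree $h(P)\geq0$. A \emph{form} is a homogeneous polynomial in $X=(X_0,\dots,X_n)^\tr$.

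\subsection{Polylogarithmic systems}

\begin{definition}
A polylogarithmic system of size $n\geq 1$ consists of integer weights $w_0=0$ and $1\leq w_1,\dots,w_n\leq W$, together with a $\fv$-integral unipotent lower triangular matrix $U=(U_{ij})_{0\leq i,j\leq n}$ over $K$, such that $w_j<w_i$ whenever $i\neq j$ and $U_{ij}\neq0$. It has height at most $H$, where $H\geq2$, if $U$ and $U^{-1}$ are bounded by an effective divisor $\fH_0$ prime to $\fv$ with $\deg\fH_0\leq H$.
\end{definition}

Given such a system, put
\[
B:=\diag\big((t-\theta^q)^{w_j}\big)\,U^{-1},\qquad \Phi:=U\diag\big((t-\theta^q)^{W-w_j}\big),
\]
\[
B_N:=B^{(N-1)}\cdots B^{(1)}B,\qquad \Phi_N:=\Phi\,\Phi^{(1)}\cdots\Phi^{(N-1)}.
\]
Then $\Phi_NB_N=\LL_N^WI$. Let $\fH:=\fH_0+qW\fP$. The matrices $B^{(i)}$ and $\Phi^{(i)}(\theta)$ are bounded by $q^i\fH$, so $\Phi_N(\theta)$ is bounded by $q^N\fH$.

We call $\by\in\cO_\fv[t]^{n+1}$ an \emph{initial vector} if its entry $a$ of index $0$ is a nonzero element of $\FF_q[t]$ and $\by^{(1)}\equiv B\by\pmod x$. We then set $\by_N:=\Phi_N\by^{(N)}$.

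\begin{lemma}\label{L:system}
The following assertions hold.
\begin{enumerate}
\item There is an initial vector in $\FF_\fv[t]^{n+1}$ of degree at most $nWd$.
\item The limits
\[
\psi:=\lim_{N\to\infty}\frac{\by_N}{a\LL_N^W}\in\cR^{n+1},\qquad \bZ:=\lim_{N\to\infty}\frac{\by_N(\theta)}{a(\theta)L_N^W}\in K_\fv^{n+1}
\]
exist and do not depend on the initial vector. We have $\psi_0=\bZ_0=1$ and $\psi^{(1)}=B\psi$. Moreover,
\begin{align}
\ord\big(a\LL_N^W\psi-\by_N\big)&\geq q^N&&(N\geq0),\label{E:approx1}\\
\ord\big(a(\theta)L_N^W\bZ-\by_N(\theta)\big)&\geq q^N/2&&(q^N\geq2W\delta).\label{E:approx2}
\end{align}
\item If $N\geq0$ and a form $F(t;X)$ over $K[t]$ vanishes at $\psi^{(N)}$, then $F(\theta^{q^N};\bZ^{(N)})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Pi:=\overline{B_d}$ is lower triangular, of degree at most $Wd$. Its diagonal entries are $\pi^{w_j}$, where $\pi:=\overline{\LL_d}\in\FF_q[t]$ has degree $d$. So $1$ is a simple eigenvalue of $\Pi$, with a unique eigenvector $\phi$ such that $\phi_0=1$. Since $\Pi^{(1)}\overline B=\overline B\,\Pi$, both $\phi^{(1)}$ and $\overline B\phi$ are fixed by $\Pi^{(1)}$. Their entries of index $0$ agree, so they are equal. By Cramer's rule, $\prod_{j\geq1}(\pi^{w_j}-1)\cdot\phi$ is a polynomial vector of degree at most $nWd$. This proves (1).

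The reduction of any initial vector is fixed by $\Pi$, and hence equals $a\phi$. Two initial vectors therefore satisfy $a'\by_N\equiv a\by'_N\pmod{x^{q^N}}$. We also have
\[
\by_{i+1}-(t-\theta^{q^{i+1}})^W\by_i=\Phi_{i+1}\big(\by^{(1)}-B\by\big)^{(i)}\equiv0\pmod{x^{q^i}}.
\]
As $\ord\LL_i=0$ and $\ord(\theta-\theta^{q^i})\leq\delta$ for $i\geq 1$, both limits exist and are independent of $\by$, and \eqref{E:approx1} holds. The left side of \eqref{E:approx2} is at least
\[
\min_{j\geq0}\big(q^{N+j}-(j+1)W\delta\big)\geq q^N/2.
\]
The difference equation follows from $\by_{N+1}=\Phi\by_N^{(1)}$. The entry of $\by_N$ of index $0$ is $a\LL_N^W$, so $\psi_0=\bZ_0=1$.

For (3), scale $F$ to be $\fv$-integral. By \eqref{E:approx1}, the polynomial $F(t;\by_J^{(N)})$ is divisible by $x^{q^J}$ in $\cO_\fv[t]$. Put $t=\theta^{q^N}$ and divide by $(a(\theta)L_J^W)^{q^N\deg_X F}$, whose valuation is $O(J)$. Now let $J\to\infty$.
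\end{proof}

\begin{remark}\label{R:sub}
Put $\Theta\by:=B^{-1}\by^{(1)}$. Then $\by_N/\LL_N^W=\Theta^N\by$, so $\psi$ and $\bZ$ do not depend on $W$. Suppose that a set of indices $\mathcal I\ni0$ satisfies $U_{ij}=0$ for $i\in\mathcal I$ and $j\notin\mathcal I$. Restriction to $\mathcal I$ gives another system and preserves initial vectors. The vectors $\psi$ and $\bZ$ of that system are thus the restrictions of the original ones.
\end{remark}

\subsection{A quantitative ABP criterion}
The criteria \cite[Thm.~3.1.1]{ABP04} and \cite[Thm.~2.2.2]{Che23b} lift an exact relation among values to a relation among functions. For polylogarithmic systems, a congruence is enough.

\begin{theorem}\label{T:ABP}
Consider a polylogarithmic system of size $n$ and height at most $H$. Let $P$ be a form of degree $D\geq1$ over $K$ with $\ord P=0$. Suppose that $\ord P(\bZ)$ exceeds the right side of \eqref{E:bound}, where $c$ is a suitable effectively computable constant depending only on $q,K,n,W,D,\epsilon$. Then there is a form $F(t;X)$ of degree $D$ over $K[t]$ such that
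\[
F(\theta;X)=P(X)\quad\text{and}\quad F(t;\psi)=0.
\]
In particular, $P(\bZ)=0$.
\end{theorem}

The last assertion follows from Lemma~\ref{L:system}(3). The rest is proved in the appendix.

\section{Main results and applications}

\subsection{Separation of weights}
The following argument adapts \cite[Sec.~4]{Cha14} and \cite[Sec.~3.1]{Che23b} to our setting.

\begin{proposition}\label{P:graded}
Let $\bZ$ be attached to a polylogarithmic system, and let $\beta\in K^{n+1}$ be a row vector with $\beta\bZ=0$. Then, for each $w$, the vector $(\beta_j)_{w_j=w}$ is a $K$-linear combination of $k$-linear relations among the $\bZ_j$ with $w_j=w$. In particular, $\beta_0=0$.
\end{proposition}

\begin{proof}
Assume $\beta\neq0$, and let $w$ be the largest weight occurring in its support. Then $w>0$, since $\bZ_0=1$. It suffices to treat this $w$, as we may then remove the part of weight $w$ from $\beta$ and use induction. By Remark~\ref{R:sub} we may discard the indices of larger weight and take $W=w$.

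Let $\cN$ be the space of rows $E\in K(t)^{n+1}$ with $E\psi=0$, and let $\cN'$ be its projection to the coordinates of weight $w$. If $E\in\cN$, then $E^{(1)}B\in\cN$. For $w_j=w$, the $j$-th entry of the latter row is $(t-\theta^q)^wE_j^{(1)}$. Hence $\cN'$ is stable under twisting. Its reduced echelon basis is then fixed by twisting, so $\cN'$ is defined over $\FF_q(t)$.

Expanding in an $\FF_q$-basis of $K$, we see that every polynomial vector in $\cN'$ is a $K$-linear combination of vectors $b\in\cN'$ with entries in $\FF_q[t]$. By Theorem~\ref{T:ABP}, $\beta$ is the value at $\theta$ of a polynomial vector in $\cN$. It remains to show that each $b(\theta)$ is a relation.

Lift $b$ to $E\in\cN$, and choose $N\geq1$ such that $E$ is regular at $\theta^{q^N}$. We have $E\Phi_N\psi^{(N)}=\LL_N^wE\psi=0$. The $j$-th column of $\Phi_N$ is the $j$-th standard basis vector if $w_j=w$, and it vanishes at $\theta^{q^N}$ if $w_j<w$. After clearing denominators, Lemma~\ref{L:system}(3) gives
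\[
0=\sum_{w_j=w}b_j(\theta^{q^N})\bZ_j^{q^N}=\Big(\sum_{w_j=w}b_j(\theta)\bZ_j\Big)^{q^N}.\qedhere
\]
\end{proof}

\subsection{Carlitz multiple polylogarithms}
On the domain \eqref{E:conv}, the entries of $\psi$ below are the deformation series of \cite{Pap08,Cha14}, read $v$-adically. The same difference equation also computes the continuation of Chang and Mishiba. This matters here, because the auxiliary points in their definition can have height exponential in $d$.

\begin{proposition}\label{P:identify}
Let $\xi_1,\dots,\xi_m$, $n$ and $H$ be as in Section~1.2. There is a polylogarithmic system of size $n$ and height at most $H$ in which the $\xi_i$ occur, with their given weights, as distinct coordinates of $\bZ$.
\end{proposition}

\begin{proof}
We first treat one value, with index $\fs$ and point $\bu$ of depth $r$. Put $w_j:=s_1+\cdots+s_j$ and $\be:=(1,0,\dots,0)^\tr$. Let $\mathbf{N}$ be the matrix with entries $u_j$ in the positions $(j,j-1)$ and zeros elsewhere.

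For $\Li_\fs(\bu)_v$, take $U:=I+\mathbf N$. Since $|u_1|_v<1$, the vector $\be$ is an initial vector. By induction on $N$, the $j$-th entry of $\Theta^N\be$ is
\[
\sum_{N>i_1>\cdots>i_j\geq0}\frac{u_1^{q^{i_1}}\cdots u_j^{q^{i_j}}}{\LL_{i_1}^{s_1}\cdots\LL_{i_j}^{s_j}}.
\]
Hence $\bZ_r=\Li_\fs(\bu)_v$.

For $\Li^\star_\fs(\bu)_v$, take $U:=(I-\mathbf N)^{-1}$, so that $U_{ij}=u_{j+1}\cdots u_i$ for $i\geq j$. The definition in \cite{CM19} uses a $t$-module $G$ and a point $\mathbf v\in G(K)$. Their matrices are displayed in \cite[Sec.~3.1]{Che23a}, where they are called $G_{\tilde\fs,\tilde\bu}$ and $\mathbf v_{\tilde\fs,\tilde\bu}$. The coordinates of $G$ come in blocks of lengths $w_r,\dots,w_1$. Encode the block $(b_1,\dots,b_{w_j})$ by the polynomial
\[
g_j:=(-1)^{j-1}\sum_ib_i(t-\theta)^{w_j-i},
\]
and a point by $\bg=(0,g_1,\dots,g_r)^\tr$. The defining formulas then read
\begin{equation}\label{E:tmodule}
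\mathbf v=(\Theta-1)\be,\qquad [t]\bg=t\bg+(\Theta-1)\mathbf z.
\end{equation}
Here $z_0=0$ and $z_j=c_j(t-\theta)^{w_j}$, where $c_j$ is the coefficient of $t^{w_j-1}$ in $g_j$. Indeed, $t\bg-\mathbf z$ is the linear part $\partial[t]\bg$, and $\Theta\mathbf z=U(0,c_1^q,\dots,c_r^q)^\tr$ is the Frobenius part. By \cite[Prop.~4.1.1]{CM19}, there is $0\neq a\in\FF_q[t]$ with $[a]\mathbf v\equiv0\pmod x$. By definition, $a(\theta)\Li^\star_\fs(\bu)_v$ is the value at $t=\theta$ of the $r$-th entry of $\log_G([a]\mathbf v)$.

Consider $\bg\mapsto\sum_{i\geq0}\Theta^i\bg$, with the $j$-th entry reduced modulo $(t-\theta)^{w_j}$. This is an $\FF_q$-linear formal power series in the coordinates, whose linear term is the identity. By \eqref{E:tmodule} and telescoping, it carries $[t]$ to $\partial[t]$. These properties characterize $\log_G$.

Induction with \eqref{E:tmodule} also gives $[a]\mathbf v=(\Theta-1)\by$, where $\by$ has entry $a$ of index $0$ and has $j$-th entry in $(t-\theta)^{w_j}\cO_\fv[t]$ for $j\geq1$. Thus $\by$ is an initial vector, and
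\[
\Theta^N\by=\by+\sum_{i<N}\Theta^i([a]\mathbf v).
\]
Evaluating the $r$-th entry at $\theta$ and letting $N\to\infty$ gives $\bZ_r=\Li_\fs^\star(\bu)_v$.

For several values, join their systems along the common index $0$ and use Remark~\ref{R:sub}. Each nonzero entry of $U^{\pm1}$ is, up to sign, a product of coordinates $u$ without repetition. So we may take for $\fH_0$ the sum of the polar divisors of these coordinates.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:linear} and \ref{T:poly}]
Use the system of Proposition~\ref{P:identify}, and homogenize $P$ to degree $D$ with the variable $X_0$. Theorem~\ref{T:ABP} then gives Theorem~\ref{T:poly}.

Under the hypothesis of Theorem~\ref{T:linear}, the case $D=1$ gives $\Lambda=0$, so Proposition~\ref{P:graded} applies. Intersection with a coordinate subspace commutes with extension of scalars from $k$ to $K$. The $k$-linear relations can therefore be chosen to involve only the $\xi_i$.
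\end{proof}

The next example is a variant of Mahler's example \cite{Mah49} for Liouville's inequality.

\begin{proposition}\label{P:sharp}
Let $n\geq1$, let $K=\FF_{q^n}(\theta)$, and let $\fv$ be any finite place of $K$. There are $n$ values $\xi_i=\Li_1(u_i)_v$ over $K$, and vectors $\beta$ of arbitrarily large height with $\ord\beta=0$, such that
\[
\Lambda\neq0\quad\text{and}\quad\ord\Lambda\geq q^nh(\beta)/d.
\]
\end{proposition}

\begin{proof}
Let $u\in\FF_{q^n}[\theta]$ be the cube of the monic generator of $\fv$, so that $n\deg u=3d$. Let $\alpha_1,\dots,\alpha_n$ be a basis of $\FF_{q^n}$ over $\FF_q$, and put $u_i:=\alpha_iu$. The Moore matrix of this basis is invertible. So there are $\beta_1,\dots,\beta_n\in\FF_{q^n}$ such that $\sum_i\beta_i\alpha_i^{q^j}$ is $1$ if $n\mid j$ and is $0$ otherwise. For a multiple $N$ of $n$, put
\[
\beta_0:=-\sum_{n\mid j,\ j\leq N}\frac{u^{q^j}}{L_j},\qquad\text{so that}\qquad\Lambda=\sum_{n\mid j,\ j>N}\frac{u^{q^j}}{L_j}.
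\]
The valuation of $u^{q^j}/L_j$ is $3q^j-\lfloor j/\deg v\rfloor$. This number and the degree of $u^{q^j}/L_j$ in $\theta$ are both positive and strictly increasing in $j$. Hence
\[
\ord\Lambda=3q^{N+n}-\lfloor(N+n)/\deg v\rfloor.
\]
At infinity, $\beta_0$ has a pole of order $q^N\deg u-\deg L_N$, so $h(\beta)\to\infty$. Its finite poles are bounded by the zeros of $L_N$, and $\fv$ is not among them. Therefore $h(\beta)/d\leq3q^N-\lfloor N/\deg v\rfloor$. The inequality follows for large $N$.
\end{proof}

\subsection{Multiple zeta values}
By \cite[Thm.~5.2.5, Def.~6.1.1]{CM21}, we have
\begin{equation}\label{E:MZV}
\zeta_A(\fs)_v=\sum_l b_l\Li^\star_{\mathfrak t_l}(\bu_l)_v,
\end{equation}
where the sum is finite, $b_l\in k$, each index $\mathfrak t_l$ has the weight of $\fs$, and each $\bu_l$ has coordinates in $A$. These data are explicit and do not depend on $v$.

\begin{proof}[Proof of Theorem~\ref{T:MZV} and Corollary~\ref{C:sqrt}]
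Substituting \eqref{E:MZV} into $P$ gives a polynomial $P'$ of degree at most $D$ in a fixed list of star polylogarithms. For this list, $n$, $W$ and $H$ are independent of $\fv$. The polynomial $P'$ is bounded by a divisor of degree $h(P)+O(1)$ whose coefficient at $\fv$ is nonnegative. If $P'\neq0$, both $h(P')$ and $d\cdot\ord P'$ are therefore at most $h(P)+O(1)$. Rescale $P'$ and apply Theorem~\ref{T:poly}. This proves the first assertion.

When $D=1$, the map $P\mapsto P'$ is linear, is defined over $k$, and preserves weights. So the second assertion follows from Theorem~\ref{T:linear}. The corollary is the case of a fixed $P$.
\end{proof}

\appendix
\section{Proof of the criterion}

\subsection{Some Lemmas}
We fix a polylogarithmic system and an initial vector $\by\in\FF_\fv[t]^{n+1}$ as in Lemma~\ref{L:system}(1). In this subsection, $K/k$ is assumed to be separable. Put
\[
\nu:=(qD)^n,\qquad\kappa:=\binom{n+D}{n}.
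\]
Write $X^{[D]}$ for the column of the $\kappa$ monomials of degree $D$ in $X$. A form of degree $D$ is then $EX^{[D]}$ for a row vector $E$. For a square matrix $M$, define $M^{[D]}$ by $(MX)^{[D]}=M^{[D]}X^{[D]}$. The letter $Q$ always denotes a power of $q$, and $K^Q$ is the field of $Q$-th powers in $K$.

\begin{lemma}\label{L:count}
Let $\mathfrak o=\FF_q[[T]]$ and $\mathbb K=\FF_q((T))$. If $G:\mathbb K^n\to\mathbb K^s$ is given by polynomials of degree at most $D$, then $G(\mathbb K^n)\cap\mathfrak o^s$ meets at most $\nu$ residue classes modulo $T$.
\end{lemma}

\begin{proof}
Let $\mathcal Y\subset\mathbb P^s_{\mathbb K}$ be the closure of the image of the morphism $G$, and let $r\leq n$ be its dimension. Over an algebraic closure, a general linear subspace of codimension $r$ meets $\mathcal Y$ in $\deg\mathcal Y$ distinct points, all in the image. The preimage of this subspace is defined by $r$ equations of degree at most $D$. By B\'ezout's inequality it has at most $D^r$ irreducible components, so $\deg\mathcal Y\leq D^r$.

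The closure of $\mathcal Y$ in $\mathbb P^s_{\mathfrak o}$ is integral and flat over $\mathfrak o$. Its special fibre thus has pure dimension $r$ and degree at most $D^r$, and it contains the residue classes in question. Finally, an affine variety of pure dimension $r$ and degree $e$ has at most $eq^r$ points with coordinates in $\FF_q$. To see this, take a nonconstant coordinate on each geometric component, slice by its $q$ possible values, and use induction on $r$.
\end{proof}

As in \cite[Sec.~3]{ABP04}, we now apply the product formula to a leading Taylor coefficient. Lemma~\ref{L:count} controls the degree of that coefficient over $K$.

\begin{lemma}\label{L:Liouville}
Let $F$ be a form of degree $D$ over $K[t]$, bounded by $\fE$. If $F(\psi^{(N)})\neq0$, then
\[
d\big(\ord F(\psi^{(N)})+\fE_\fv\big)\leq\nu\big(\deg\fE+Dq^N\deg\fH\big).
\]
\end{lemma}

\begin{proof}
Choose $t_0\in\FF_q$ different from $\overline\theta$, and put $T:=t-t_0$. Every $\LL_J$ is a unit in $\FF_\fv[t]_{(T)}[[x]]$, and this ring embeds in $\cO_\fv[[T]]$ preserving $\ord$. By \eqref{E:approx1}, we can therefore expand
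\[
\chi:=a\psi^{(N)}=\sum_{j\geq0}\chi_jT^j,\qquad\chi_j\in\cO_\fv^{n+1}.
\]
Write $B^{(N)}=\sum b_iT^i$. The difference equation becomes
\[
\chi_j^{(1)}=\sum_{i\leq j}b_i\chi_{j-i}.
\]
Since $b_0$ is triangular and invertible, the entries of all $\chi_j$ lie in the separable closure $K^{\mathrm{sep}}$ of $K$. Extend any $\ord_\fp$ to $K^{\mathrm{sep}}$ in any way. Then $\mu:=\min_{i\leq j}\ord_\fp\chi_i$ satisfies $q\mu\geq\mu-q^N\fH_\fp$, and hence $\mu\geq-q^N\fH_\fp$.

Let $\alpha T^e$ be the first nonzero term of $F(\chi)$, and put $\fE':=\fE+Dq^N\fH$. Every conjugate of $\alpha$ has valuation at least $-\fE'_\fp$ above each $\fp$. In addition, $\ord\alpha\geq\ord F(\psi^{(N)})$. The product formula for the norm of $\alpha$ gives
\[
d\big(\ord F(\psi^{(N)})+\fE_\fv\big)\leq[K(\alpha):K]\deg\fE'.
\]

It remains to show that $[K(\alpha):K]\leq\nu$. Consider the solutions of $\phi^{(1)}=B^{(N)}\phi$ in $K^{\mathrm{sep}}((T))^{n+1}$ with $\phi_0=0$. As $B$ is triangular, they form a space of dimension at most $n$ over $\mathbb K=\FF_q((T))$, the fixed field of the twist. Let $\phi^1,\dots,\phi^n$ span this space. Every Galois conjugate of $\chi$ differs from $\chi$ by such a solution. So every conjugate of $F(\chi)$ is a value of
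\[
G(g_1,\dots,g_n):=F\Big(\chi+\sum_ig_i\phi^i\Big),\qquad g_i\in\mathbb K.
\]
This is a polynomial map of degree at most $D$ into a finite-dimensional $\mathbb K$-subspace $V$ of $K^{\mathrm{sep}}((T))$. The set $V_e:=V\cap T^eK^{\mathrm{sep}}[[T]]$ is an $\mathfrak o$-lattice in $V$, and it contains all conjugates of $F(\chi)$. The coefficient of $T^e$ in an element of $V_e$ depends only on its class modulo $TV_e$. By Lemma~\ref{L:count}, $\alpha$ has at most $\nu$ conjugates.
\end{proof}

Every element $z$ of $K$, or of a completion $K_\fp$, has a unique expression
\[
z=\sum_{0\leq i<Q}C_i(z)^Q\theta^i,
\]
and the maps $C_i$ are $\FF_q$-linear. Let $\fC=\operatorname{div}(d\theta)+2\fP\geq0$ be the different of $K/k$. For $b\in\mathbb Z$ we have
\begin{equation}\label{E:Cartier}
\ord_\fp z\geq Qb\quad\Longrightarrow\quad\ord_\fp C_i(z)\geq b-\fC_\fp.
\end{equation}
Indeed, let $\mathcal C$ be the Cartier operator, iterated $\log_pQ$ times. It takes a differential of order at least $Qb'$ to one of order at least $b'$. Now $C_i(z)\,d\theta=\mathcal C(\theta^{Q-1-i}z\,d\theta)$, and the differential in parentheses has order at least $Q(b-2\fP_\fp)$.

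\begin{lemma}\label{L:lift}
There is a constant $c_0$, depending only on $K$, with the following property. Let $0\neq\rho\in K^\kappa$ be a row bounded by a divisor $\fB$ with $\fB_\fv=0$. Let $0<\eta\leq1$, let $\gamma\geq1$ be an integer, and let $Q\geq2\kappa\gamma/\eta$. Then there are a row $E\in K^Q[t]^\kappa$ and an effective divisor $\fD$ such that:
\begin{enumerate}
\item $E(\theta)=\lambda\rho$ for some $\lambda\in K^\times$ with $\ord\lambda\geq0$, and $\deg_tE<Q-\gamma$.
\item $E$ is bounded by $Q\fD$, where $\fD_\fv=\fC_\fv$ and $Q\deg\fD\leq(1+\eta)\deg\fB+c_0Q$.
\item Every column $Y\in K_\fv^Q[t]^\kappa$ of degree at most $\gamma$ satisfies
\[
\ord(EY)+Q\fC_\fv\geq\ord\big(\rho Y(\theta)\big)-Q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\geq0$ be an integer. By the Riemann--Roch theorem, the elements $\lambda$ bounded by $Qb\fP-\fB$ form an $\FF_q$-space of dimension at least $Qb\delta-\deg\fB-c'$. By \eqref{E:Cartier}, each $C_i(\lambda\rho_j)$ is bounded by $\fD:=b\fP+\fC$, so it lies in a space of dimension at most $b\delta+c'$. Here $c'\geq 0$ depends only on $K$.

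Take the least $b$ such that
\[
(Q-\kappa\gamma)b\delta>\deg\fB+c'(\kappa\gamma+1).
\]
Then some $\lambda\neq0$ satisfies $C_i(\lambda\rho_j)=0$ for all $j$ and all $Q-\gamma\leq i<Q$. Put $E_j:=\sum_iC_i(\lambda\rho_j)^Qt^i$. This gives (1). Since $Q/(Q-\kappa\gamma)\leq1+\eta$, we get (2) with $c_0=2c'+\delta$.

In (3), the polynomial $EY\in K_\fv^Q[t]$ has degree less than $Q$. Its coefficients are therefore the elements $C_i(\lambda\rho Y(\theta))^Q$, and \eqref{E:Cartier} applies.
\end{proof}

The next lemma is the source of the square root. It gives a conclusion like that of Lemma~\ref{L:lift}(3) for a particular column $Y$, whose degree may be of order $Q^2$. Let $\FF_{q^f}$ be the constant field of $K$, and put $\omega:=fDW$.

\begin{lemma}\label{L:key}
Assume that $\fC_\fv=0$, and let $Y:=(\by^{(N)})^{[D]}$ for some $N\geq0$. Let $E\in K^Q[t]^\kappa$ be a nonzero row bounded by $Q\fD$, where $\fD$ is effective and $\fD_\fv=0$. Suppose that an integer $\ell$ satisfies
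\[
3\kappa^2\Big(\deg\fD+\delta+\frac{\delta DnWd}{Q}\Big)\leq\ell\leq\frac df,\qquad\deg_tE<Q-3\kappa^2\omega\ell.
\]
If $\ord\big(E(\theta)Y(\theta)\big)\geq Q$, then $\ord(EY)\geq Q$.
\end{lemma}

\begin{proof}
Put $\cK:=K\FF_\fv\subset K_\fv$ and $\cK_0:=\cK^Q$, and note that $\FF_\fv\subset\cK_0$. The group $\Gal(\cK/K)$ is cyclic of order $d/f$. Let $\sigma$ be the generator that acts on $\FF_\fv$ as the $q^f$-th power map, and let it fix $t$. Thus $\sigma E=E$. Since $\by^{(1)}=\overline B\by$, we have
\[
\sigma Y=RY,\qquad R:=\big(\overline{B_f}^{\,(N)}\big)^{[D]}\in\Mat_\kappa(\FF_\fv[t]),\qquad\deg_tR\leq\omega.
\]
Set $R_i:=\sigma^{i-1}(R)\cdots\sigma(R)R$, with $R_0=I$. Then $\sigma^iY=R_iY$ and $\det R_i\neq0$.

Let $\cM_j$ be the space of $\kappa\times\kappa$ matrices over $\cK_0[t]$ of degree at most $j$. Let $\cN_j$ be the kernel of the $\cK_0$-linear map
\[
\cM_j\longrightarrow\cK_0[t]/(t^Q-\theta^Q),\qquad M\longmapsto EMY,
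\]
and let $\cV_j$ be the $\cK_0(t)$-span of $\cN_j$. These spans increase with $j$ and have dimension at most $\kappa^2$. So we can fix $j$ with
\[
2\omega\ell\leq j\leq2\omega\ell+\kappa^2\omega\quad\text{and}\quad\cV_j=\cV_{j+\omega}=:\cV.
\]
As $\ell>\kappa^2$, we have $j+1\leq3\omega\ell$.

\medskip
\emph{Step 1: $EMY=0$ for every $M\in\cV$.}
Since $E\,\sigma(M)R\,Y=\sigma(EMY)$, the map $M\mapsto\sigma(M)R$ takes $\cN_j$ into $\cN_{j+\omega}$. It therefore preserves $\cV$. Iterating $d/f$ times shows that $\cV$ is stable under right multiplication by
\[
R_{d/f}=(\Pi^{(N)})^{[D]},
\]
where $\Pi$ is the matrix in the proof of Lemma~\ref{L:system}. The eigenvalues of $R_{d/f}$ are the monomials of degree $D$ in $1,\pi^{w_1},\dots,\pi^{w_n}$. In particular, $1$ is a simple eigenvalue. Its right eigenvector is $Y$, and its left eigenvector is the coordinate row $e$ belonging to the monomial $X_0^D$. Hence $Ye$ is a polynomial in $R_{d/f}$ over $\FF_\fv(t)$. It follows that
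\[
MY\in\mathcal U:=\{V\in\cK_0(t)^\kappa\mid Ve\in\cV\}\qquad(M\in\cV).
\]

Choose a basis $M_1,\dots,M_s$ of $\cV$ inside $\cN_j$. A combination $\sum g_iM_i$ has the shape $Ve$ exactly when all its columns, other than the one belonging to $X_0^D$, vanish. By Cramer's rule, the solutions $(g_i)$ of this linear system are spanned by polynomial solutions of degree at most $(s-1)j$. So $\mathcal U$ is spanned by polynomial columns $V$ of degree at most $\kappa^2j$ for which $t^Q-\theta^Q$ divides $EVeY=a^DEV$. Now $a(\theta)\neq0$ and $\deg_t(EV)<Q$, so $EV=0$. Thus $E$ annihilates $\mathcal U$, which completes Step 1.

\medskip
The place $\fv$ splits completely in $\cK$. So the functions $\ord_i:=Q^{-1}\ord\circ\,\sigma^{-i}$, for $0\leq i<d/f$, are distinct normalized valuations of $\cK_0$, each with residue field $\FF_\fv$.

\medskip
\emph{Step 2: for some $i<\ell$, there is an $\ord_i$-integral $M\in\cN_j$ whose reduction is $gR_i$, with $0\neq g\in\FF_\fv[t]$.}
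Let $\Gamma$ be the matrix of the above map on $\cM_j$, in the monomial bases. Its entries are coefficients of remainders modulo $t^Q-\theta^Q$ of polynomials $t^lE_\alpha Y_{\alpha'}$ of degree less than $Q+DnWd$. They are thus bounded by the pullback to $\cK$ of $Q\fD'$, where
\[
\fD':=\fD+\big(1+\lfloor DnWd/Q\rfloor\big)\fP,\qquad 3\kappa^2\deg\fD'\leq\ell.
\]
In particular they are integral for every $\ord_i$.

Let $r\leq\kappa^2(j+1)\leq3\kappa^2\omega\ell$ be the rank of $\Gamma$. Let $\mu$ be a nonzero minor of size $r$, with $\mu=1$ if $r=0$. The product formula for the norm of $\mu$ from $\cK$ to $K$ gives
\[
\sum_{0\leq i<d/f}\ord_i\mu\leq\frac{r\deg\fD'}{f}\leq\omega\ell^2.
\]
Hence $\ord_i\mu\leq\omega\ell$ for some $i<\ell$. The reduction $\Gamma_i$ of $\Gamma$ at this valuation has rank at least $r-\omega\ell$. The reductions of the integral elements of $\cN_j$ form a space of dimension $\dim\cM_j-r$. This space therefore has codimension at most $\omega\ell$ in $\ker\Gamma_i$.

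The remainder of $EY$ modulo $t^Q-\theta^Q$ has coefficients $C_l(E(\theta)Y(\theta))^Q$. By the hypothesis and \eqref{E:Cartier}, they have positive valuation for $\ord_0$. Applying $\sigma^i$, we see that the remainder of $ER_iY$ has positive valuation for $\ord_i$. Consequently the matrices $gR_i$, with $g\in\FF_\fv[t]$ of degree at most $\omega\ell$, lie in $\ker\Gamma_i$; their degree is at most $2\omega\ell\leq j$. They form a space of dimension $\omega\ell+1$. So one of them is nonzero and is the reduction of an integral element of $\cN_j$. This completes Step 2.

\medskip
For this $M$, Step 1 gives $E\,\sigma^{-i}(MY)=0$. The column $\sigma^{-i}(MY)$ is integral for $\ord$, with reduction $\sigma^{-i}(gR_iY)=\sigma^{-i}(g)Y$. Hence $\overline EY=0$. As the coefficients of $EY$ are $Q$-th powers, we conclude that $\ord(EY)\geq Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:ABP}}
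We first reduce to the case where $K/k$ is separable. Write $\theta=\vartheta^\iota$, where $\iota$ is a power of $p$, $\vartheta\in K$, and $K/\FF_q(\vartheta)$ is separable. Since $t^\iota-\theta^q=(t-\vartheta^q)^\iota$, the substitution $t\mapsto t^\iota$ gives a polylogarithmic system for $\vartheta$ with weights $\iota w_j$. Its solution is $\psi(t^\iota)$, and its vector $\bZ$ is unchanged. Suppose that $\sum_{i<\iota}t^iF_i(t^\iota;X)$ is a lift of $P$ for this system. The powers $1,t,\dots,t^{\iota-1}$ are linearly independent over $\FF_\fv(t^\iota)((x))$, so each $F_i$ vanishes at $\psi$. Then $\sum\vartheta^iF_i$ is a lift for the original system.

From now on, $K/k$ is separable. Put
\[
S:=\ord P(\bZ)\in\mathbb Z\cup\{\infty\},\qquad h:=h(P),\qquad H':=D\deg\fH.
\]
We assume that $P$ has no lift $F$, and we show that $S$ is at most the right side of \eqref{E:bound}. All implied constants are effective and depend only on $q,K,n,W,D,\epsilon$. Note that $1\leq H'\ll H$.

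We will make two choices of parameters $\eta,\gamma,Q,N$. Both satisfy the conditions of Lemma~\ref{L:lift} and $q^N\geq Q\geq2W\delta$. For any such choice, define the row $\rho\neq0$ by
\[
\rho X^{[D]}=P\big(\Phi_N(\theta)X\big).
\]
It is bounded by a divisor $\fB$ with $\fB_\fv=0$ and $\deg\fB=h+q^NH'$. Let $E$ and $\fD$ be given by Lemma~\ref{L:lift}, and put
\[
\Psi:=(\psi^{(N)})^{[D]},\qquad Y_J:=(\by_J^{(N)})^{[D]}\quad(J\geq0).
\]

\begin{claim}\label{C:basic}
We have
\begin{align}
\ord\big(\rho Y_J(\theta)\big)&\geq\min\{S,q^{N+J}/2\},\label{E:a}\\
\ord(E\Psi)+Q\fC_\fv&\geq\min\{\ord(EY_J)+Q\fC_\fv,\ q^{N+J}\},\label{E:b}\\
d\big(\ord(E\Psi)+Q\fC_\fv\big)&\leq\nu\big((1+\eta)h+3q^NH'+c_0Q\big).\label{E:c}
\end{align}
\end{claim}

Since $\by_{N+J}=\Phi_N\by_J^{(N)}$, we have $\rho Y_J(\theta)=P(\by_{N+J}(\theta))$. So \eqref{E:a} follows from \eqref{E:approx2}. By \eqref{E:approx1}, $Y_J$ is congruent modulo $x^{q^{N+J}}$ to a unit multiple of $\Psi$. As $\ord E\geq-Q\fC_\fv$, this gives \eqref{E:b}.

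If $E\Psi=0$, then the form $E(B_NX)^{[D]}$ vanishes at $\psi$, and at $t=\theta$ it equals $\lambda L_N^{WD}P$. This would give a lift of $P$. So $E\Psi\neq0$, and \eqref{E:c} follows from Lemmas~\ref{L:Liouville} and \ref{L:lift}(2).

\begin{claim}\label{C:small}
We have $dS\leq(\nu+\epsilon)h+O\big((H+d)(d+\log H)\big)$.
\end{claim}

Let $\eta:=\min\{1,\epsilon/(4q\nu)\}$. Choose in turn:
\begin{itemize}
\item the least $J$ with $q^J>2\nu(5H'/\eta+c_0)+2$;
\item $\gamma:=DW(J+nd)$;
\item the least $Q$ with $Q\geq\max\{2\kappa\gamma/\eta,\,2W\delta\}$;
\item the least $N$ with $q^N\geq\max\{Q,\,\eta h/H'\}$.
\end{itemize}
Then $Q\ll d+\log H$. The column $Y_J$ has coefficients in $K_\fv^Q$ and degree at most $\gamma$. Combining Lemma~\ref{L:lift}(3) with Claim~\ref{C:basic}, we obtain
\[
d\min\{S,q^{N+J}/2\}\leq\Xi:=\nu\big((1+\eta)h+3q^NH'+c_0Q\big)+dQ.
\]
Since $h\leq q^NH'/\eta$ and $Q\leq q^N$, the choice of $J$ gives $\Xi<dq^{N+J}/2$. Therefore $dS\leq\Xi$. Finally, $q^NH'\leq q\eta h+QH'$, so
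\[
\Xi\leq\nu(1+\eta+3q\eta)h+O\big((H+d)Q\big).
\]
This proves the claim.

\begin{claim}\label{C:large}
There is a constant $c_1$ such that, if $d>c_1(H+\sqrt h)$, then $S\ll H+\sqrt{h+d}$.
\end{claim}

This time let $\eta:=1$, and put
\[
\ell:=\Big\lceil3\kappa^2\big(2qH'+c_0+\delta+(2+\delta DnW)\sqrt{h+d}\big)\Big\rceil,\qquad\gamma:=3\kappa^2\omega\ell.
\]
Take the least $Q\geq2\kappa\gamma$, and define $N$ by $q^N=qQ$. Then $Q\geq2W\delta$ and
\[
\sqrt{h+d}\leq Q\ll H+\sqrt{h+d}.
\]
Since $\ell\ll H+\sqrt{h+d}$, we can choose $c_1$ so large that the assumption on $d$ implies
\begin{equation}\label{E:dlarge}
d>\deg\fC,\qquad d\geq f\ell,\qquad d>\nu\big(2\sqrt h+3qH'+c_0\big).
\end{equation}
The first inequality forces $\fD_\fv=\fC_\fv=0$. Lemma~\ref{L:lift}(2) gives
\[
\deg\fD\leq2h/Q+2qH'+c_0,
\]
and both $h/Q$ and $d/Q$ are at most $\sqrt{h+d}$. Hence $E$, $\fD$ and $\ell$ satisfy the numerical conditions of Lemma~\ref{L:key}.

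Suppose that $S\geq Q$. As $q^N/2\geq Q$ and $\ord\lambda\geq0$, inequality \eqref{E:a} with $J=0$ gives $\ord(E(\theta)Y_0(\theta))\geq Q$. Lemma~\ref{L:key} yields $\ord(EY_0)\geq Q$, and then \eqref{E:b} yields $\ord(E\Psi)\geq Q$. Dividing \eqref{E:c} by $Q$, we find
\[
d\leq\nu\big(2h/Q+3qH'+c_0\big).
\]
Since $h/Q\leq\sqrt h$, this contradicts \eqref{E:dlarge}. So $S<Q$, and the claim follows.

\medskip
If $d>c_1(H+\sqrt h)$, Claim~\ref{C:large} gives the required bound. Otherwise, Claim~\ref{C:small} gives
\[
S\leq\frac{(\nu+\epsilon)h}{d}+O\Big(\frac{H\log H}{d}+H+d\Big),
\]
and $d\ll H+\sqrt h$. In both cases $S$ is at most the right side of \eqref{E:bound} for a suitable $c$. This proves Theorem~\ref{T:ABP}.\qed

\end{document}
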